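\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{keyassumption}{Assumption $(\blacklozenge)$}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\newcommand{\wtM}{\widetilde{M}}
\newcommand{\whth}{\widehat{\theta}}
\newcommand{\frakF}{\mathfrak{F}}
\newcommand{\calM}{\mathcal{M}}

\title[A homothety invariant for periodic contact forms]{A homothety invariant for periodic contact forms with constant Tanaka--Webster scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	We give a short proof of the theorem of Case and Takeuchi
	on the existence of infinitely many non-homothetic complete contact forms
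	with constant Tanaka--Webster scalar curvature
	on universal covers of compact strictly pseudoconvex CR manifolds.
	We separate the lifts of CR Yamabe minimizers by a single numerical invariant.
	It is finite by the Harnack inequality,
	and an averaging argument shows that it tends to infinity with the degree of the covering.
	The proof does not use Schoen's theorem on CR automorphism groups.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Finite coverings are a basic source of complete metrics with constant scalar curvature on non-compact manifolds.
Bettiol and Piccione~\cite{BP18} obtained infinitely many such metrics in one conformal class
by solving the Yamabe problem on larger and larger finite covers of a compact manifold
and lifting the solutions to the universal cover.
Different lifts may still be homothetic,
since a homothety of the universal cover need not descend to any compact quotient.
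Andrade, Case, Piccione, and Wei~\cite{ACPW23,ACPW25} showed,
by means of the Ferrand--Obata theorem,
that infinitely many homothety classes do occur.
Case and Takeuchi~\cite{CT26} then established the CR counterpart,
which is the subject of this paper.

Let $(M, T^{1, 0} M)$ be a compact, connected, strictly pseudoconvex CR manifold of dimension $2 n + 1$;
we usually omit the CR structure from the notation.
For a contact form $\theta$,
write $R_{\theta}$ for its Tanaka--Webster scalar curvature
and $\vol_{\theta} = \theta \wedge (d \theta)^{n}$ for its volume form.
The \emph{CR Yamabe functional} and the \emph{CR Yamabe constant} are
\[
	\frakF_{M}(\theta)
	= \Vol_{\theta}(M)^{- n / (n + 1)} \int_{M} R_{\theta} \vol_{\theta},
	\qquad
	Y(M) = \inf_{\theta} \frakF_{M}(\theta).
\]
Contact forms $\theta_{1}$ and $\theta_{2}$ on the universal cover $\wtM$ are \emph{homothetic}
if $\varphi^{\ast} \theta_{1} = c \theta_{2}$ for some CR automorphism $\varphi$ of $\wtM$ and some constant $c > 0$.
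The \emph{geometric moduli space} $\calM(\wtM)$ is the set of homothety classes
of complete contact forms on $\wtM$ with constant Tanaka--Webster scalar curvature.
The following hypothesis is taken from~\cite{CT26}.

\begin{keyassumption}
	We have $Y(M) > 0$.
	When $n = 1$, every finite cover of $M$ is embeddable.
	When $n = 2$ and $M$ is spherical, the developing map $\wtM \to S^{5}$ is injective.
\end{keyassumption}

\begin{theorem}[{\cite[Theorem 1.1]{CT26}}]
\label{thm:main}
	Suppose that a compact, connected, strictly pseudoconvex CR manifold $M$
	satisfies Assumption~$(\blacklozenge)$
	and that the profinite completion of $\pi_{1}(M)$ is infinite.
	Then $\calM(\wtM)$ is an infinite set.
\end{theorem}

The proof in~\cite{CT26} is by contradiction.
If the minimizers on a suitable tower of coverings had homothetic lifts,
then the CR automorphism group of $\wtM$ would act non-properly.
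Schoen's theorem~\cite{Sch95} would identify $\wtM$ with the Heisenberg group,
and a result of Burns and Shnider~\cite{BS76} on the quotients of that group would give $Y(M) = 0$.

We replace this chain of arguments by one inequality.
Call a contact form \emph{scalar-flat} if its Tanaka--Webster scalar curvature vanishes.
For a contact form $\theta$ on $\wtM$ with $R_{\theta} > 0$,
set
\begin{equation}
\label{eq:kappa}
	\kappa(\theta)
	= \sup_{h} \, \sup_{\wtM} \frac{(2 + 2 / n) \lvert d \log h \rvert_{\theta}^{2}}{R_{\theta}},
\end{equation}
where $h$ runs over the positive smooth functions on $\wtM$ for which $h^{2 / n} \theta$ is scalar-flat.
This number depends only on the homothety class of $\theta$.
Throughout the paper,
a contact form and its lifts are denoted by the same symbol,
and $\kappa$ is always computed on $\wtM$.

\begin{theorem}
\label{thm:inequality}
	Let $M$ be a compact, connected, strictly pseudoconvex CR manifold of dimension $2 n + 1$
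	such that $Y(M) > 0$ and the profinite completion of $\pi_{1}(M)$ is infinite.
	Let $N \to M$ be a connected covering of finite degree $k$,
	and let $\whth$ be a contact form on $N$ with positive constant Tanaka--Webster scalar curvature.
	Then $0 \leq \kappa(\whth) < \infty$ and
	\begin{equation}
	\label{eq:main-inequality}
		k^{1 / (n + 1)} Y(M) \leq \bigl( 1 + \kappa(\whth) \bigr) \frakF_{N}(\whth).
	\end{equation}
\end{theorem}

For a CR Yamabe minimizer,
$\frakF_{N}(\whth)$ is at most the CR Yamabe constant of the sphere.
Hence $\kappa(\whth) \to \infty$ as $k \to \infty$,
and Theorem~\ref{thm:main} follows.
The coverings need not be regular or nested.
To prove \eqref{eq:main-inequality},
we evaluate $\frakF_{M}$ at the geometric mean of the $k$ deck translates of $\whth$.
The only analysis involved is the standard linear theory of the sub-Laplacian.

We add some comments on the origin of the ingredients.
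The contact forms we use are lifts of minimizers, as in~\cite{BP18,CT26},
and we quote the same existence theorems for them as~\cite{CT26} does.
Producing a test function on the base from the sheets of a covering
goes back to Aubin's lemma~\cite{Aub76},
where a sum is used in place of our geometric mean;
see also~\cite{AN07} and, for the CR case, \cite{HW20}.
The construction of a positive solution by exhaustion is classical~\cite{FCS80},
and $\kappa$ is essentially the best constant in a gradient estimate of Cheng--Yau type~\cite{CY75}.
Scalar-flat conformal changes and the Harnack inequality also enter Schoen's proof in~\cite{Sch95}.
We have not found inequality \eqref{eq:main-inequality},
or this use of $\kappa$,
in the literature.

The rest of the paper is arranged as follows.
Section~\ref{sec:CR-geometry} fixes notation and states the linear facts that we need.
Section~\ref{sec:CR-Yamabe-problem} states the known existence results for minimizers.
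Section~\ref{sec:scalar-flat} shows that $\kappa$ is a finite homothety invariant.
Section~\ref{sec:proof} contains the proofs of Theorems~\ref{thm:inequality} and~\ref{thm:main}.

\section{CR geometry}
\label{sec:CR-geometry}

\subsection{Change of contact form}

We follow the conventions of~\cite{JL87,CT26}.
Let $X$ be a strictly pseudoconvex CR manifold of dimension $2 n + 1$.
All contact forms are assumed to have positive definite Levi form,
so that any two of them differ by a positive factor.
We write $\lvert d f \rvert_{\theta}$ for the Levi norm of the restriction of $d f$ to the contact distribution,
and $\Delta_{b}$ for the non-negative sub-Laplacian of $\theta$.
The \emph{CR Yamabe operator} is
\[
	P_{\theta} = b_{n} \Delta_{b} + R_{\theta},
	\qquad
	b_{n} = 2 + 2 / n.
\]
If $\whth = u^{2 / n} \theta$,
then
\begin{gather}
\label{eq:norm-and-volume}
	\lvert d f \rvert_{\whth}^{2} = u^{- 2 / n} \lvert d f \rvert_{\theta}^{2},
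	\qquad
	\vol_{\whth} = u^{2 + 2 / n} \vol_{\theta}, \\
\label{eq:curvature}
	R_{\whth} \, u^{2 / n}
	= u^{- 1} P_{\theta} u
	= R_{\theta} + b_{n} \Delta_{b} \log u - b_{n} \lvert d \log u \rvert_{\theta}^{2};
\end{gather}
see~\cite[p.~174]{JL87}.
In particular,
$h^{2 / n} \theta$ is scalar-flat exactly when $P_{\theta} h = 0$.

\subsection{Linear theory}

Locally, $- P_{\theta}$ is a sum of squares of bracket-generating vector fields plus lower order terms.
The results of H\"{o}rmander~\cite{Hor67} and Bony~\cite{Bon69} therefore apply to it.
We need them in the following form.

\begin{lemma}
\label{lem:linear}
	Let $X$ be connected and let $\theta$ be a contact form on $X$ with $R_{\theta} > 0$.
	\begin{enumerate}
		\item[(a)] If $X$ is compact and $f \in C^{\infty}(X)$ is non-negative and not identically zero,
			then $P_{\theta} h = f$ has a positive smooth solution.
		\item[(b)] For each compact set $K \subset X$ and each integer $m \geq 0$,
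			there is a constant $C$ such that
			$\lVert h \rVert_{C^{m}(K)} \leq C \min_{K} h$
			for all positive solutions of $P_{\theta} h = 0$ on $X$.
	\end{enumerate}
\end{lemma}

In (a),
the Riesz representation theorem for the norm
$\bigl( \int_{X} (b_{n} \lvert d h \rvert_{\theta}^{2} + R_{\theta} h^{2}) \vol_{\theta} \bigr)^{1 / 2}$
gives a weak solution.
It is smooth by hypoellipticity
and positive by the strong maximum principle~\cite[\S 3]{Bon69}.
Part (b) is the Harnack inequality (\cite[\S 7]{Bon69}; see also~\cite[Proposition 5.12]{JL87})
on a compact neighborhood of $K$,
combined with the interior estimates of~\cite{Hor67}.

\section{CR Yamabe problem}
\label{sec:CR-Yamabe-problem}

Let $N$ be a compact, connected, strictly pseudoconvex CR manifold of dimension $2 n + 1$.
Recall that $Y(N) > 0$ if and only if $N$ carries a contact form with $R_{\theta} > 0$;
see~\cite[Section 2]{CCY14} for example.
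Jerison and Lee~\cite[Theorem 3.4]{JL87} proved that
\begin{equation}
\label{eq:upper-bound}
	Y(N) \leq Y(S^{2 n + 1}).
\end{equation}
A minimizer of $\frakF_{N}$ has constant Tanaka--Webster scalar curvature of the same sign as $Y(N)$.

\begin{theorem}
\label{thm:minimizer}
	Suppose that $Y(N) > 0$.
	Then $\frakF_{N}$ has a minimizer in each of the following cases:
	\begin{enumerate}
		\item[(i)] $n \geq 2$ and $N$ is not spherical~\cite{JL87,JL89};
		\item[(ii)] $N$ is spherical, and either $n \geq 3$,
			or $n = 2$ and the developing map is injective~\cite{JL88,CCY14};
		\item[(iii)] $n = 1$ and $N$ is embeddable~\cite{CMY17,Tak20}.
	\end{enumerate}
\end{theorem}

Suppose that $M$ satisfies Assumption~$(\blacklozenge)$ and that $N$ is a finite connected cover of $M$.
Lifting a contact form with $R_{\theta} > 0$ shows that $Y(N) > 0$.
Since $M$ and $N$ have the same universal cover,
one of (i)--(iii) holds.
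Thus $N$ has a minimizer with positive constant Tanaka--Webster scalar curvature.
The low-dimensional conditions in Assumption~$(\blacklozenge)$ are used only here.

\section{Scalar-flat contact forms}
\label{sec:scalar-flat}

In this section,
$M$ is as in Theorem~\ref{thm:inequality}.
Note that $M$ has finite connected covers of arbitrarily large degree.
Otherwise,
a finite-index normal subgroup of $\pi_{1}(M)$ of largest index would be contained in all the others,
and the profinite completion would be finite.

We first check that the supremum in \eqref{eq:kappa} is taken over a non-empty set.

\begin{lemma}
\label{lem:existence}
	The universal cover $\wtM$ carries a scalar-flat contact form.
\end{lemma}

\begin{proof}
	Fix a contact form $\theta$ on $M$ with $R_{\theta} > 0$.
	Exhaust $\wtM$ by connected open sets $U_{1} \Subset U_{2} \Subset \dotsb$ and fix $x_{0} \in U_{1}$.
	Given $j$,
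	take a finite connected cover $N$ of $M$ with $\Vol_{\theta}(N) > \Vol_{\theta}(\overline{U}_{j})$.
	The image of $\overline{U}_{j}$ is then a proper closed subset of $N$,
	so some smooth function $f \geq 0$, $f \not\equiv 0$, on $N$ vanishes on it.
	Solve $P_{\theta} h = f$ by Lemma~\ref{lem:linear}(a), lift the solution, and rescale it.
	This gives $h_{j} > 0$ on $\wtM$ with $P_{\theta} h_{j} = 0$ on $U_{j}$ and $h_{j}(x_{0}) = 1$.
	By Lemma~\ref{lem:linear}(b) and the Arzel\`{a}--Ascoli theorem,
	a subsequence converges in $C^{\infty}_{\mathrm{loc}}$ to a positive function $h$ with $P_{\theta} h = 0$.
	Then $h^{2 / n} \theta$ is scalar-flat.
\end{proof}

\begin{lemma}
\label{lem:invariant}
	Homothetic contact forms on $\wtM$ with positive Tanaka--Webster scalar curvature have the same value of $\kappa$.
	This value is finite for the lift of a contact form with $R_{\theta} > 0$ on a finite connected cover of $M$.
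\end{lemma}

\begin{proof}
	CR automorphisms and constant rescalings preserve the set of scalar-flat contact forms.
	The quotient in \eqref{eq:kappa} is natural under pull-back,
	and both its numerator and its denominator are divided by $c$ when $\theta$ is replaced by $c \theta$.
	This proves the first claim.

	For the second,
	let $\theta$ be lifted from the compact quotient $\wtM / \Gamma'$,
	and take a compact set $K$ with $\Gamma' K = \wtM$.
	By Lemma~\ref{lem:linear}(b),
	there is a constant $C$ such that $\lvert d \log h \rvert_{\theta} \leq C$ on $K$
	for every positive solution of $P_{\theta} h = 0$ on $\wtM$.
	Applying this to the solutions $h \circ \gamma$, $\gamma \in \Gamma'$,
	we obtain the same bound on all of $\wtM$.
	Since $\inf R_{\theta} > 0$, we conclude that $\kappa(\theta) < \infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

In this section,
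we prove inequality \eqref{eq:main-inequality} and deduce the main theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:inequality}]
	Put $R = R_{\whth}$ and $\kappa = \kappa(\whth)$.
	We have $0 \leq \kappa < \infty$ by Lemmas~\ref{lem:existence} and~\ref{lem:invariant}.
	Let $\Gamma = \pi_{1}(M)$ act on $\wtM$ by deck transformations,
	and write $N = \wtM / \Gamma'$ and $\Gamma = \bigsqcup_{i = 1}^{k} \Gamma' \gamma_{i}$.
	The contact forms $\theta_{i} = \gamma_{i}^{\ast} \whth$ are homothetic to $\whth$,
	with $R_{\theta_{i}} = R$ and $\kappa(\theta_{i}) = \kappa$.
	Let $\theta$ be their geometric mean,
	that is, the unique contact form on $\wtM$ such that
	\[
		\theta_{i} = u_{i}^{2 / n} \theta,
		\qquad
		\sum_{i = 1}^{k} \log u_{i} = 0.
	\]
	Pull-back by an element of $\Gamma$ permutes $\theta_{1}, \dots, \theta_{k}$,
	so $\theta$ descends to $M$.

	Apply \eqref{eq:curvature} to each $\theta_{i}$ and sum over $i$.
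	The sub-Laplacian terms cancel, leaving
	\begin{equation}
	\label{eq:mean-curvature}
		k R_{\theta}
		= R \sum_{i} u_{i}^{2 / n} + b_{n} \sum_{i} \lvert d \log u_{i} \rvert_{\theta}^{2}.
	\end{equation}
	By Lemma~\ref{lem:existence},
	there is a scalar-flat contact form $h^{2 / n} \theta = (h / u_{i})^{2 / n} \theta_{i}$ on $\wtM$.
	The definition of $\kappa(\theta_{i})$ and \eqref{eq:norm-and-volume} give
	\[
		b_{n} \lvert d \log h - d \log u_{i} \rvert_{\theta}^{2} \leq \kappa R \, u_{i}^{2 / n}.
	\]
	When we expand the squares and sum over $i$,
	the cross terms cancel because $\sum_{i} d \log u_{i} = 0$.
	Discarding the term $k b_{n} \lvert d \log h \rvert_{\theta}^{2}$,
	we get $b_{n} \sum_{i} \lvert d \log u_{i} \rvert_{\theta}^{2} \leq \kappa R \sum_{i} u_{i}^{2 / n}$.
	Hence \eqref{eq:mean-curvature} yields
	\begin{equation}
	\label{eq:pointwise}
		k R_{\theta} \leq (1 + \kappa) R \sum_{i} u_{i}^{2 / n}.
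	\end{equation}

	Let $F$ be a measurable fundamental domain of $\Gamma$.
	Then $\bigsqcup_{i} \gamma_{i} F$ is a fundamental domain of $\Gamma'$,
	and so $\sum_{i} \int_{F} u_{i}^{2 + 2 / n} \vol_{\theta} = \Vol_{\whth}(N)$.
	Integrating \eqref{eq:pointwise} over $F$
	and using H\"{o}lder's inequality on $F \times \{1, \dots, k\}$,
	we obtain
	\[
		k \int_{M} R_{\theta} \vol_{\theta}
		\leq (1 + \kappa) R \Vol_{\whth}(N)^{1 / (n + 1)} \bigl( k \Vol_{\theta}(M) \bigr)^{n / (n + 1)}.
	\]
	Since $R \Vol_{\whth}(N)^{1 / (n + 1)} = \frakF_{N}(\whth)$,
	this says that $k^{1 / (n + 1)} \frakF_{M}(\theta) \leq (1 + \kappa) \frakF_{N}(\whth)$.
	As $Y(M) \leq \frakF_{M}(\theta)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	Take finite connected covers $N_{j}$ of $M$ with degrees $k_{j} \to \infty$.
	By Section~\ref{sec:CR-Yamabe-problem},
	each $N_{j}$ has a CR Yamabe minimizer $\whth_{j}$ with positive constant Tanaka--Webster scalar curvature.
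	Its lift to $\wtM$ is complete because $N_{j}$ is compact.
	Theorem~\ref{thm:inequality} and \eqref{eq:upper-bound} give
	\[
		\frac{Y(M)}{Y(S^{2 n + 1})} \, k_{j}^{1 / (n + 1)} - 1 \leq \kappa(\whth_{j}) < \infty.
	\]
	Since $Y(M) > 0$,
	the homothety invariant $\kappa$ takes infinitely many values on $\calM(\wtM)$.
\end{proof}

\begin{remark}
	The proof shows that each homothety class contains only finitely many members of the sequence $(\whth_{j})$.
	Minimality is not essential:
	the same holds for any contact forms $\whth_{j}$ on $N_{j}$
	with positive constant Tanaka--Webster scalar curvature
	and $\frakF_{N_{j}}(\whth_{j}) = o(k_{j}^{1 / (n + 1)})$.
\end{remark}

\end{document}
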